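\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\one}{{\bf 1}}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Cobounding stable Kneser hypergraph colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Meunier's conjecture on the chromatic number of $s$-stable $r$-uniform Kneser hypergraphs for every $r$ and all sufficiently large $s$, by carrying a cochain that cobounds a characteristic class around a circle. Already for $s\geq 12r^2$, at most two values of $n$ remain undecided for each $k$.
\end{abstract}

\maketitle

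\section{Preliminaries}

The following hypergraphs are a common generalization of the Schrijver graphs and of the Kneser hypergraphs.

\begin{df}
A subset of $\Z_n$ is \emph{$s$-stable} if any two of its elements are at cyclic distance at least $s$. The vertices of $\KG^r_s(n,k)$ are the $s$-stable $k$-subsets of $\Z_n$, and its edges are the families of $r$ pairwise disjoint vertices.
\end{df}

\nin A coloring is proper if no edge is monochromatic. Meunier \cite{Me} conjectured that for $s\geq r\geq 2$ and $n\geq sk$,
\begin{equation}\label{eq:conj}
\chi(\KG^r_s(n,k))=\left\lceil\frac{n-s(k-1)}{r-1}\right\rceil .
\end{equation}
Throughout, we write $n=sk+d$ with $k\geq1$ and $d\geq0$, so the numerator is $s+d$. We let $p$ be the least odd prime with $p\geq r$.

\begin{thm}\label{thm:main} {\rm (Meunier's conjecture for large $s$).} Let $r\geq 2$.

\nin{\rm (a)} There is $s_0(r)$ such that \eqref{eq:conj} holds for all $s\geq s_0(r)$, all $k$, and all $n\geq sk$.

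\nin{\rm (b)} For $s\geq 3p^2+p$, the identity \eqref{eq:conj} holds except possibly when $2\leq d\leq p$ and $r-1$ divides $s+d-1$.
\end{thm}

\nin Since $p\leq 2r-1$, part (b) applies to all $s\geq 12r^2$, and it excludes at most two values of $d$.

The case $r=s=2$ is Schrijver's theorem \cite{Sc}. For $r=2$, the conjecture was proved for even $s$ in \cite{Ch}, for $s\geq4$ and large $n$ in \cite{Jo}, for $k=2$ in \cite{DMM}, and for $s=3$ and large $n$ in \cite{CPZ}. The case $s=r$ goes back to Ziegler \cite{Zi}, and was proved for powers of two in \cite{ADL}. Further partial results for $r\geq3$ are in \cite{Fr,Da}. To our knowledge, when $r$ is not a power of two, the literature contains no $s$ for which \eqref{eq:conj} is established for all $n$ and $k$.

One step of our proof loosely resembles Kozlov's note \cite{Ko}. There, a cochain representing a power of a characteristic class is moved around an odd cycle. Consecutive positions differ by coboundaries, the sum telescopes, and the result is read off at the vertex fixed by the symmetry. This improves the obvious bound by exactly one degree. We also need one extra degree, and we get it from the Gysin sequence. A coloring with too few colors makes a characteristic class cobound. We carry the cobounding cochain around a circle, and find a contradiction at the configurations fixed by a rotation. The use of cyclic groups for Kneser hypergraphs is due to Alon, Frankl and Lov\'asz \cite{AFL}, and restriction to fixed sets is the classical method of Borel.

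We now fix notation. Cohomology is \v Cech cohomology. For a compact Lie group $K$, we write $H_K^*$ for Borel cohomology, and $H^*(K)$ for the cohomology of $BK$. A space is \emph{$m$-acyclic} if it is nonempty and its reduced cohomology vanishes in degrees $\leq m$. We use the Vietoris--Begle theorem \cite[\S6.9]{Sp}: a surjection of compact metric spaces with $m$-acyclic fibers induces an isomorphism in degrees $\leq m$ and an injection in degree $m+1$. For an equivariant map, the same then holds in Borel cohomology. Functions on $\R$ are taken up to null sets, with the topology of $L^1[0,1]$.

Coloring $S\subseteq\{1,\dots,n\}$ by $\lceil \min S/(r-1)\rceil$ gives the upper bound in \eqref{eq:conj}. So from now on we fix a proper coloring with $t$ colors, and aim to show that $t(r-1)\geq s+d$.

A \emph{staircase} is a nondecreasing function $c:\R\to\Z$ with $c(x+1)=c(x)+d$. Two staircases are \emph{disjoint} if they are incongruent modulo $s$ almost everywhere. Let $\Delta$ be the simplex whose vertices are the $t$ colors.

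\begin{lm}\label{lm:color}
There is a continuous map $\kappa$ from staircases to $\Delta$, depending only on $c$ modulo $s$, such that for any $r$ pairwise disjoint staircases $c_1,\dots,c_r$, no color lies in the supports of all the $\kappa(c_i)$.
\end{lm}
\pr Set $h(x):=c(x/n)$, taken right continuous. For $y\in\Z$, let $m_y$ be the measure of the set of $x\in(y-\frac12,y+\frac12)$ with $h(x)\equiv y \pmod s$, and set $a_y(c):=\max(0,m_y-\frac12)$. This is continuous in $c$, and depends only on $y$ modulo $n$, because $n\equiv d\pmod s$. For disjoint $c,c'$ we have $a_y(c)a_y(c')=0$. Give each vertex $S$ the mass $\prod_{y\in S}a_y(c)$, add up the masses in each color, and normalize to get $\kappa(c)$. The last assertion then follows from properness.

It remains to see that the total mass is positive. On the integers, $\varphi(y):=y-h(y)$ satisfies $\varphi(y+1)\leq\varphi(y)+1$ and $\varphi(y+n)=\varphi(y)+sk$. Let $y_i$ be the least $y$ with $\varphi(y)\geq si$. Then $\varphi(y_i)=si$ and $\varphi(y_i-1)=si-1$. Hence $h=y_i-si$ on $[y_i-1,y_i]$ and slightly beyond, so $a_{y_i}(c)>0$. Since $y_{i+1}\geq y_i+s$ and $y_{i+k}=y_i+n$, the $y_i$ form an $s$-stable $k$-set.
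\qed

\vspace{5pt}

Let $Y_j\subseteq\Delta^j$ consist of the $j$-tuples in which each color lies in at most $r-1$ supports. We call the $j$ indices \emph{letters}. By Lemma~\ref{lm:color}, any $j$ pairwise disjoint staircases give a point of $Y_j$. The cells of $Y_j$ are products of simplices, and
\begin{equation}\label{eq:dim}
\dim Y_j\leq t(r-1)-j.
\end{equation}
If a group of permutations of the letters preserves a cell, then letters in one orbit have the same support, so all orbits have size less than $r$. In particular, every $p$-group of permutations acts freely on the cells of $Y_j$.

\section{Cobounding along a circle}

The Gysin sequence will be used in the following form.

\begin{lm}\label{lm:slide}
Let $K$ act on a compact space $Z$, and act on $S^1$ through a character with first Chern class $e$. If $\gamma\in H^m(K)$ vanishes in $H_K^*(Z\times S^1)$, then $\gamma=ey$ in $H^*_K(Z)$, for some $y\in H_K^{m-2}(Z)$.
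\end{lm}
\pr This is exactness of the Gysin sequence of the circle bundle of Borel constructions induced by $Z\times S^1\to Z$.
\qed

\vspace{5pt}

\nin In terms of cochains, $y$ is obtained by summing a cochain that cobounds $\gamma$ around each circle. If $K=G\times T$, with $T$ a circle group and the character the projection to $T$, then $H^*_K(Z\times S^1)=H^*_G(Z)$.

Next we construct highly acyclic spaces with a circle action. Divide a set $L$ of $m$ letters into parts, and divide $\{1,\dots,m\}$ into intervals of the same sizes. Let $\Omega$ be the set of \emph{arrangements}, that is, of bijections $L\to\{1,\dots,m\}$ taking each part to its interval. The \emph{cost} of a jump from $w$ to $w'$ is $\max_l(w(l)-w'(l))$. It is positive for $w\neq w'$, and it satisfies the triangle inequality.

Let $g$ be a permutation of $L$ preserving each part. A \emph{loop} is a step function $w:\R\to\Omega$ with $w(x+1)=w(x)\circ g$, and its cost is the total cost of its jumps in one period. Let $X_g(b)$ be the space of loops of cost at most $b$, and set $X(b):=X_{\rm id}(b)$. For $z\in\R/\Z$, let $X(b,z)$ consist of $X(b-1)$ together with those loops of cost $b$ whose jump positions, counted with their costs, add up to $z$.

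\begin{lm}\label{lm:loops}
For $b\geq1$ and any coefficients, $X_g(b)$ and $X(b,z)$ are $(b-2)$-acyclic.
\end{lm}

\nin The proof uses the normal form given by bubble sort \cite[\S5.2.2]{Kn}. It follows the pattern of the computation of Hochschild homology for quadratic monomial algebras \cite{Sk}.

\vspace{5pt}

\pr \emph{Normal words.} A jump of cost $1$ is determined by the nonempty set $J$ of positions whose letters drop by one: every other letter overtakes the run of dropping letters directly above it. We call such a jump a \emph{step}, and denote it by $J$. It has $|J|$ inversions. A word of steps is \emph{normal} if $J'+1\subseteq J$ whenever $J$ is directly followed by $J'$.

Consider a jump which sends position $i$ to $\pi(i)$, and let $\beta(i)$ be the number of $i'<i$ with $\pi(i')>\pi(i)$. We have $i-\pi(i)\leq\beta(i)$, with equality where $\beta$ is maximal, so the cost is $\max\beta$. After the step $\{i\,|\,\beta(i)\geq1\}$, each positive value of $\beta$ has decreased by one and moved down one position. Hence the jump is the product of the normal word with steps $J_a=\{i-a+1\,|\,\beta(i)\geq a\}$. Every normal word arises in this way from exactly one inversion table $\beta$. Thus each jump has a unique normal word, whose length is its cost.

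Write $\Sigma J$ for the sum of the elements of $J$. The \emph{weight} of a word is the sum, over its steps, of the vectors
$$\big(|J|,\ -|J|^2,\ (m-|J|)\Sigma J\big).$$
Weights are compared lexicographically. We claim that the normal word of a jump has strictly smaller weight than any other word of the same length for that jump.

By repeated replacement of adjacent pairs, it suffices to treat a non-normal word $(J,J')$ whose product has cost $2$, with normal word $(N,N')$. The product has $|N|+|N'|\leq|J|+|J'|$ inversions, and we may assume equality. Then no two letters cross twice, so the letter starting at $i$ drops in exactly $\beta(i)$ of the two steps. Hence $N'+1\subseteq J\subseteq N$. The set $Q:=N\setminus J$ is nonempty, and $J'=N'\sqcup Q'$, where $Q'$ is the set of positions of the letters from $Q$ after the first step. Therefore
$$|N|^2+|N'|^2-|J|^2-|J'|^2=2|Q|(|J|-|N'|),$$
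and we may assume that $J=N'+1$. Then $|J'|=|N|$, and $\Sigma Q'\geq\Sigma Q$ gives $\Sigma J'\geq\Sigma N-|N'|$. So the third coordinate of the weight decreases by at least
$$(m-|N'|)|N'|-(m-|N|)|N'|=|N'||Q|>0.$$
This proves the claim.

\emph{Strata.} Take a loop of cost exactly $b$, and replace each jump by its normal word. We get a doubly infinite sequence of arrangements, which, up to a shift of indices, we call the \emph{type} of the loop. There are finitely many types. The steps satisfy $J_{i+b}=J_i$, and they occur at positions $x_i\leq x_{i+1}$, with $x_{i+b}=x_i+1$.

The loops of a given type correspond to the sequences $(x_i)$ with $x_i<x_{i+1}$ for each non-normal pair $(J_i,J_{i+1})$, up to the shifts that preserve the type. Use the $b$ gaps and the sum $x_1+\dots+x_b$ as coordinates. Then these loops form a bundle $(D\times\R)/\Z$ over a circle, where $\Z$ translates $\R$ by integers, and $D$ is a $(b-1)$-simplex from which the facets of the non-normal pairs have been removed.

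Some pair is non-normal, since $\max J_i$ cannot decrease forever. So either $D$ is an open simplex, or $H^*_c(D)=0$. Closing a non-normal gap either lowers the cost, or, by the claim, lowers the weight of one period. Ordering the types by weight therefore filters $X_g(b)\setminus X_g(b-1)$ by relatively closed subsets, and we obtain
\begin{equation}\label{eq:rel}
H^i(X_g(b),X_g(b-1))=0\quad\text{for } i\leq b-2.
\end{equation}

The loops taking given values $w_0,\dots,w_i$ on consecutive subintervals of $[0,1]$ form a simplex. In this way the $X_g(b)$ are finite subcomplexes which exhaust the realization of the simplicial set of all finite sequences in $\Omega$. That realization is contractible, so \eqref{eq:rel}, applied to all costs greater than $b$, shows that $X_g(b)$ is $(b-2)$-acyclic.

Finally, $X(b)\setminus X(b,z)$ is filtered in the same way by spaces $D\times(0,1)$. Its compactly supported cohomology thus vanishes in degrees $\leq b-1$, and $X(b,z)$ is $(b-2)$-acyclic as well.
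\qed

\vspace{5pt}

In the next two lemmas the coefficients are $\F_p$. Recall that $H^*(\Z_p)=\Lambda(u)\otimes\F_p[v]$, where $u$ has degree $1$ and $v$ is its Bockstein. Let $L$ consist of $2p$ letters forming a single part, and let $G_1\cong\Z_p^2$ be generated by two disjoint $p$-cycles on $L$. It acts freely on $X(b)$.

\begin{lm}\label{lm:first}
If $b=0$ or $b\geq p$, then some class in $H^b(G_1)$ is nonzero on $X(b)/G_1$. If $0<b<p$, the same holds in degree $b-1$.
\end{lm}
\pr For $b<p$ this is trivial or follows from Lemma~\ref{lm:loops}, so let $b\geq p$. Set $b':=\lfloor b/p\rfloor$ and $\mu:=\lceil b'/2\rceil$. We have $\lceil b/2\rceil\leq p\mu+(p-1)/2\leq p\mu+p-2$, so we can write
$$\lceil b/2\rceil=m_1+m_2,\qquad 1\leq m_1\leq p\mu-1,\qquad 0\leq m_2\leq p-1.$$
Let $\gamma:=v_1^{m_1}v_2^{m_2}$ if $b$ is even, and $\gamma:=u_1v_1^{m_1-1}v_2^{m_2}$ if $b$ is odd. Suppose that $\gamma$ vanishes on $X(b)/G_1$.

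The circle $T=\R/\Z$ acts on $X(b)$ by translating the argument. By Lemmas~\ref{lm:slide} and~\ref{lm:loops}, there is $y\in H^{b-2}(G_1\times T)$ such that $\gamma-ey$ vanishes in $H^*_{G_1\times T}(X(b))$. Let $\xi$ be $\gamma-ey$ if $b$ is even, and its Bockstein if $b$ is odd. Restrict $\xi$ to $A:=G_1\times\Z_p$, where $\Z_p\subset T$. Modulo the ideal generated by $H^1(A)$, it becomes a homogeneous polynomial $h(v_1,v_2,e)$, with $h(v_1,v_2,0)=v_1^{m_1}v_2^{m_2}$.

For $g\in G_1$, the loops with $w(x+1/p)=w(x)\circ g$ form an $A$-invariant subspace $F_g\cong X_g(b')$. It is fixed pointwise by a complement $P_g$ of $G_1$ in $A$, so
$$H^*_A(F_g)=H^*_{G_1}(F_g)\otimes H^*(P_g).$$
The polynomial generators pulled back from $A/P_g$ are $v_1-a_1e$ and $v_2-a_2e$, where $(a_1,a_2)$ runs through $\F_p^2$ as $g$ runs through $G_1$. By Lemma~\ref{lm:loops}, $H^i(G_1)\to H^i_{G_1}(F_g)$ is injective for $i<b'$. Since $\xi$ vanishes on $F_g$, it follows that $h\in(v_1-a_1e,\,v_2-a_2e)^\mu$.

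Thus $h(v_1,v_2,1)$ vanishes to order $\mu$ at every point of $\F_p^2$. As in \cite{BS}, expand it as
$$\sum_{i,j} h_{ij}\,(v_1^p-v_1)^i(v_2^p-v_2)^j,$$
with $h_{ij}$ of degree less than $p$ in each variable. The polynomials $v_1^p-v_1$ and $v_2^p-v_2$ are local coordinates at every point of $\F_p^2$. By induction on $i+j$, each $h_{ij}$ with $i+j<\mu$ vanishes on $\F_p^2$, and hence is zero. So the top degree part $v_1^{m_1}v_2^{m_2}$ must satisfy $\lfloor m_1/p\rfloor+\lfloor m_2/p\rfloor\geq\mu$. This contradicts the choice of $m_1$ and $m_2$.
\qed

\vspace{5pt}

Let $E=S^\infty$ have its standard free $\Z_p$-cell structure, so that the $1$-skeleton $E^{(1)}$ is a circle. Let $Z_f$ be the $f$-skeleton of the product $E^p$, with coordinates indexed by $\Z_p$. The group $G_2:=\Z_p\times\langle\psi\rangle\cong\Z_p^2$ acts freely on $Z_f\times S^1$, as follows. The first factor acts diagonally on $Z_f$ and trivially on $S^1$. The element $\psi$ acts on $Z_f$ by $(\psi a)_i=a_{i+1}$, and rotates $S^1$ by $1/p$ of a turn.

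\begin{lm}\label{lm:second}
If $p\leq f\leq 2p-1$, then some class in $H^{f+1}(G_2)$ is nonzero on $(Z_f\times S^1)/G_2$.
\end{lm}
\pr Write $H^*(G_2)=\Lambda(u,\alpha)\otimes\F_p[v,e]$, where $\alpha$ and $e$ belong to $\psi$. Let $\gamma\neq0$ be the monomial of degree $f$ in $u$ and $v$, and suppose that $\alpha\gamma$ vanishes on $(Z_f\times S^1)/G_2$. Since $Z_f$ is $(f-1)$-acyclic, Lemma~\ref{lm:slide} gives $y\in H^{f-1}(G_2)$ such that $\xi:=\alpha\gamma-ey$ vanishes in $H^*_{G_2}(Z_f)$.

For $g\in\Z_p$, the points $(a,ga,\dots,g^{p-1}a)$ with $a\in E^{(1)}$ form an invariant circle, which lies in $Z_f$ because $f\geq p$. On this circle $\psi$ acts as $g$. The kernel of restriction to it is generated by a linear form $v-je$, and each $j\in\F_p$ occurs for some $g$. As $H^*(G_2)$ is free over $\F_p[v,e]$, the class $\xi$ is divisible by $\prod_j(v-je)$, which has degree $2p\geq f+1$. So $\xi$ is a scalar multiple of this product. This is impossible, since $\xi\equiv\alpha\gamma$ modulo $e$.
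\qed

\section{Proof of Meunier's Conjecture for Large $s$}

\nin{\bf Proof of Theorem~\ref{thm:main}(b).}
If $d=0$, then the $s$ constant staircases $0,\dots,s-1$ give a point of $Y_s$, and \eqref{eq:dim} yields $t(r-1)\geq s$. So let $d\geq1$, and set $b:=d-1$. Write
$$s=p(\lambda+p)+f,\qquad p\leq f\leq2p-1.$$
Since $s\geq3p^2+p$, we have $\lambda\geq2p$.

\emph{The parameter space.} Let $\widetilde X$ consist of the pairs $(w,H)$, where $w\in X(b)$, and $H:\R\to\R$ satisfies the following conditions: $H(x+1)=H(x)+b$, $\int_0^1H=0$, and both $H$ and all the functions $x\mapsto H(x)+w(x)(l)$, $l\in L$, are nondecreasing. Let $\widetilde Z$ consist of the pairs $(a,\varepsilon)\in E^p\times\R_{\geq0}^p$ with $\sum_i\varepsilon_i=f$ and $a_i\in E^{(\lfloor\varepsilon_i\rfloor)}$ for all $i$.

Both spaces are compact. They project onto $X(b)$ and $Z_f$ with convex fibers. The actions of $G_1$ and $G_2$ lift, with $\psi$ shifting the indices of $\varepsilon$. So $G:=G_1\times G_2$ acts freely on
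$$M:=\widetilde X\times\widetilde Z\times\R/s\Z,$$
where $\psi$ adds $s/p$ to the last coordinate. By Lemmas~\ref{lm:first} and~\ref{lm:second}, and the Vietoris--Begle and K\"unneth theorems, some class from $H^*(G)$ is nonzero on $M/G$. Its degree is $d+f$ if $d=1$ or $d>p$, and it is $d+f-1$ otherwise.

\emph{The letters.} We use $s-f$ letters, divided into $p$ sectors indexed by $\Z_p$. Each sector contains a copy of $L$, then $\lambda-2p$ idle letters, and finally $p$ chamber letters. The group $G_1$ acts on all copies of $L$ at once. The first factor of $G_2$ cyclically permutes the chamber letters of every sector, and $\psi$ shifts the sectors. This action of $G$ is faithful, so $G$ acts freely on the cells of $Y_{s-f}$.

The complex $\thom(K_p,K_{p+i})$ consists of the $p$-tuples of probability vectors on $\{0,\dots,p+i-1\}$ with pairwise disjoint supports. It is $(i-1)$-connected \cite{BK}. Hence there is a $\Z_p$-equivariant map $\eta$ on $E$ with $\eta(E^{(i)})\subseteq\thom(K_p,K_{p+i})$ for all $i$.

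\emph{The map.} Take a point $((w,H),(a,\varepsilon),z)$ of $M$. Define $\delta_i$, for $i\in\Z_p$, by $\delta_{i+1}-\delta_i=\varepsilon_i-f/p$ and $\sum_i\delta_i=0$. Set $o_i:=z+is/p+\delta_i\in\R/s\Z$. Then $o_{i+1}-o_i=\lambda+p+\varepsilon_i$. In sector $i$ we use the following offsets:
\begin{itemize}
\item $o_i+w(x)(l)-1$, for the copy of the letter $l\in L$;
\item $o_i+2p,\ \dots,\ o_i+\lambda-1$, for the idle letters;
\item $o_i+\lambda+\nu$, where $0\leq\nu<p+\lfloor\varepsilon_i\rfloor$, for the chamber.
\end{itemize}
An offset $o$ defines the staircase $x\mapsto\lfloor H(x)+x+o\rfloor$, modulo $s$. The function under the floor sign is strictly increasing, so the staircase depends continuously on the point of $M$. For each $x$, any two of the offsets are at distance at least $1$ in $\R/s\Z$. Hence all these staircases are pairwise disjoint.

To each letter outside the chambers, assign the value of $\kappa$ on its staircase. To each chamber letter of sector $i$, assign the convex combination of the values of $\kappa$ on the staircases of that chamber, with the coefficients given by its component of $\eta(a_i)$. Different letters use different staircases, so by Lemma~\ref{lm:color} we get a continuous map $M\to Y_{s-f}$. It is $G$-equivariant. In particular, applying $\psi$ replaces $(o_i,a_i)$ by $(o_{i+1},a_{i+1})$.

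Our class therefore pulls back from $Y_{s-f}/G$, and by \eqref{eq:dim} its degree is at most $t(r-1)-s+f$. For $d=1$ or $d>p$, this gives $t(r-1)\geq s+d$. For $2\leq d\leq p$ it gives $t(r-1)\geq s+d-1$, and equality is possible only if $r-1$ divides $s+d-1$.
\qed

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:main}(a).}
By part (b), it suffices to fix $d$ with $2\leq d\leq p$, to assume $t(r-1)<s+d$, and to bound $s$ in terms of $r$ and $d$. Let $P$ be a power of a prime $\ell$, with $P$ dividing $s$. We use coefficients in $\Z/P$, and show that $P$ is bounded in terms of $r$ and $d$. This bounds $s$ as well.

\emph{The parameter space.} The letters are now the elements of $G:=\Z_s$, on which $G$ acts by translation. Let $\one$ denote the all-ones vector. For $y\in\R^s$, let $\mathcal A(y)$ be the set of $h\in\Z^s$ whose entries are distinct modulo $s$, and satisfy
$$y_l<y_{l'}+i\ \Longrightarrow\ h_l<h_{l'}+si\qquad\text{for all letters } l,l' \text{ and all } i\in\Z.$$
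Consider the pairs $(y,c)$, where $y\in\R^s/\R\one$, and $c=(c_l)$ is an $s$-tuple of staircases with $c(x)\in\mathcal A(y)$ for almost all $x$. Let $M$ be the space of these pairs, modulo $(y,c)\sim(y+a,c+sa)$ for $a\in\Z^s$. We have $\mathcal A(y')\subseteq\mathcal A(y)$ for $y'$ near $y$, so $M$ is compact. The group $G$ permutes coordinates, and $T:=\R/s\Z$ translates the argument of $c$. The staircases $c_l$ are pairwise disjoint, so $\kappa$ gives a $G$-map $M\to Y_s$.

Let $\bar y$ be the mean of the $y_l$, and $\bar c$ the mean of the integrals $\int_0^1c_l$. Define
$$\theta:M\to(\R/\Z)^s,\qquad \theta(y,c):=y+(\bar c/s-\bar y)\one .$$
This map is $(G\times T)$-equivariant, where $\tau\in T$ acts on the torus by adding $(d\tau/s)\one$. We claim that its fibers are $(d-2)$-acyclic.

A fiber is obtained by fixing $y\in[0,1)^s$ and the real number $\bar c$. Take the level sets of $y$, in increasing order, as the parts defining $\Omega$. Then $\mathcal A(y)=\Z\one+\Omega$. So $c=g\one+w$, where $w$ is a $1$-periodic loop, and $g$ is a staircase with prescribed integral. The $c_l$ are nondecreasing exactly when, at every point, $g$ jumps by at least the cost of the jump of $w$.

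Suppose that $w$ has cost $d-j$, and let $x_i$ be its jump positions, listed with their costs as multiplicities. Then $g=\sum_i\lfloor x-x_i\rfloor+g'$, where $g'$ is a nondecreasing integer function with $g'(x+1)=g'(x)+j$ and with prescribed integral. For $j\geq1$, these $g'$ form a simplex: they are the sums $\sum_{i=1}^j\lfloor x-x'_i\rfloor$ with $x'_1\leq\dots\leq x'_j\leq x'_1+1$ and prescribed $\sum_i x_i'$. For $j=0$, the function $g'$ is unique, and it exists exactly when $\sum_ix_i$ has a certain value $z$ modulo $1$. Thus the fiber maps onto $X(d,z)$ with contractible fibers, and the claim follows from Lemma~\ref{lm:loops}.

\emph{The cobounding class.} The module $H^*(G)$ has the basis $v^i,uv^i$, $i\geq0$. Let $\gamma$ be the basis element of degree $d$. By \eqref{eq:dim} we have $\dim Y_s\leq d-1$, and the stabilizers of cells have order less than $r$. In the spectral sequence of the skeleton filtration of $Y_s$, each of the at most $d$ terms of total degree $d$ is built from positive degree cohomology of these stabilizers. Hence $C:=((r-1)!)^d$ annihilates $H^d_G(Y_s)$, and $C\gamma=0$ in $H^*_G(M)$. By Lemma~\ref{lm:slide}, we have $C\gamma=e\zeta$ in $H^*_{G\times T}(M)$, with $\zeta$ of degree $d-2$. By the claim, $\zeta$ comes from $H^{d-2}_{G\times T}((\R/\Z)^s)$.

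For $1\leq j\leq d-2$, the $G$-module $H^j((\R/\Z)^s)$ is a sum of modules induced from stabilizers of $j$-subsets of $\Z_s$. These have order at most $j$. So $d!\,v$ annihilates row $j$ of the Serre spectral sequence of the Borel construction of the torus. It follows that $(d!\,v)^d\zeta$ lies in the bottom row. That is, for some $Q\in H^*(G\times T)=H^*(G)[e]$ we have
\begin{equation}\label{eq:poly}
C\,(d!)^d\,v^d\gamma=eQ\qquad\text{in } H^*_{G\times T}(M).
\end{equation}

\emph{The fixed points.} For a unit $j$ modulo $s$, consider the point of $M$ given by $y_l=jl/s$ and $c_l=\lfloor dx\rfloor+jl$. On this point, shifting the letters by $a$ has the same effect as adding $ja\one$ to $c$, while $1\in T$ adds $d\one$. Consequently, for every unit $i$ modulo $s$, the homomorphism $\Z_s\to G\times T$ with $1\mapsto(di,1)$ has a fixed point in $M$.

Restriction to this fixed point sends $u$, $v$, $e$ to $di\,u$, $di\,v$, $v$, respectively. Set $\nu:=d+\lceil d/2\rceil$. By \eqref{eq:poly}, a polynomial in $i$ of degree at most $\nu$, in which $i^\nu$ has the coefficient $C':=C(d!)^dd^\nu$, vanishes at all units modulo $P$. Take its $\nu$-th finite difference at $1$, with step $1$ if $\ell>\nu+1$, and with step $\ell$ otherwise. In both cases only units occur. So $P$ divides $\nu!\,C'$ in the first case, and $\nu!\,\ell^\nu C'$, with $\ell\leq\nu+1$, in the second. Hence $P\leq\nu!\,(\nu+1)^\nu C'$, as required.
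\qed

\vspace{5pt}

We remark that the proof says nothing about the range $r\leq s<3p^2+p$. For $3p^2+p\leq s<s_0(r)$, it determines the chromatic number in the at most two excluded cases only to within one.

\begin{thebibliography}{DMM}

\bibitem[ADL]{ADL} N. Alon, L. Drewnowski, T. \L uczak, {\it Stable Kneser hypergraphs and ideals in $\mathbb N$ with the Nikod\'ym property}, Proc. Amer. Math. Soc. {\bf 137} (2009), 467--471.

\bibitem[AFL]{AFL} N. Alon, P. Frankl, L. Lov\'asz, {\it The chromatic number of Kneser hypergraphs}, Trans. Amer. Math. Soc. {\bf 298} (1986), 359--370.

\bibitem[BK]{BK} E. Babson, D.N. Kozlov, {\it Complexes of graph homomorphisms}, Israel J. Math. {\bf 152} (2006), 285--312.

\bibitem[BS]{BS} S. Ball, O. Serra, {\it Punctured combinatorial Nullstellens\"atze}, Combinatorica {\bf 29} (2009), 511--522.

\bibitem[Ch]{Ch} P.-A. Chen, {\it On the multichromatic number of $s$-stable Kneser graphs}, J. Graph Theory {\bf 79} (2015), 233--248.

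\bibitem[CPZ]{CPZ} W.-C. Chen, A. Parker, S. Zerbib, {\it The chromatic number of $3$-stable Kneser graphs}, arXiv:2607.12912.

\bibitem[Da]{Da} H.R. Daneshpajouh, {\it On the chromatic number of stable Kneser hypergraphs: verifying the conjecture for new families}, arXiv:2509.22026.

\bibitem[DMM]{DMM} H.R. Daneshpajouh, F. Meunier, G. Mizrahi, {\it Colorings of complements of line graphs}, J. Graph Theory {\bf 98} (2021).

\bibitem[Fr]{Fr} F. Frick, {\it Chromatic numbers of stable Kneser hypergraphs via topological Tverberg-type theorems}, Int. Math. Res. Not. IMRN (2020).

\bibitem[Jo]{Jo} J. Jonsson, {\it On the chromatic number of certain stable Kneser graphs}, manuscript, 2012.

\bibitem[Kn]{Kn} D.E. Knuth, {\it The Art of Computer Programming}, vol.~3, Addison-Wesley, 1973.

\bibitem[Ko]{Ko} D.N. Kozlov, {\it Cobounding odd cycle colorings}, Electron. Res. Announc. Amer. Math. Soc. {\bf 12} (2006), 53--55.

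\bibitem[Me]{Me} F. Meunier, {\it The chromatic number of almost stable Kneser hypergraphs}, J. Combin. Theory Ser. A {\bf 118} (2011), 1820--1828.

\bibitem[Sc]{Sc} A. Schrijver, {\it Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch. Wisk. {\bf 26} (1978), 454--461.

\bibitem[Sk]{Sk} E. Sk\"oldberg, {\it The Hochschild homology of truncated and quadratic monomial algebras}, J. London Math. Soc. {\bf 59} (1999), 76--86.

\bibitem[Sp]{Sp} E.H. Spanier, {\it Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[Zi]{Zi} G.M. Ziegler, {\it Generalized Kneser coloring theorems with combinatorial proofs}, Invent. Math. {\bf 147} (2002), 671--691.

\end{thebibliography}

\end{document}
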